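\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\pto}{\xrightarrow{\ \P\ }}
\newcommand{\Nor}{\mathcal{N}(0,1)}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sm}{\mathsf{sm}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Decoupling of degrees in perfect matchings]{Decoupling of degrees in perfect matchings of sparse random graphs and hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Phi$ be the number of perfect matchings in the uniformly random $r$-uniform hypergraph with $n$ vertices and $m$ edges, where $r\ge2$ is fixed. For graphs, Janson found the limit law of $\Phi$ in 1994 when $m$ is at least of order $n^{3/2}$. Near the threshold for the existence of a perfect matching, Kahn's solution of Shamir's problem determines $\log\Phi$ up to $o(n)$.

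We determine the fluctuations of $\log \Phi$ in the whole range between the threshold and $n^{3/2}$, for every $r\ge2$. They coincide, to leading order, with those of the logarithm of the product of the vertex degrees. In particular they are Gaussian, with variance $n^3/(2r^2m^2)$. At the moment when the last isolated vertex disappears, the fluctuations are instead of order $n/\log n$ and follow a Gumbel law.

The proof compares $\Phi$ with a product over single vertices and controls the ratio by an average-case argument. This scheme was used by Basu Roy Chowdhury, Ganguly and Winstein for independent sets in a percolated hypercube.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An \emph{$r$-graph} is a family of $r$-element subsets, called edges, of a vertex set. A \emph{perfect matching} is a partition of the vertex set into edges, and $\Phi(H)$ denotes the number of perfect matchings of $H$. For $r=2$ this is the partition function of the dimer model. This article concerns the law of $\Phi(H)$ when $H$ is random and sparse.

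Fix $r\ge2$, let $V=\{1,\dots,n\}$, and let $n\to\infty$ through multiples of $r$. List the $N=\binom nr$ subsets of $V$ of size $r$ in uniformly random order, and let $H_m$ consist of the first $m$ of them. We write $d(v)$ for the degree of $v$ and set
\[
 D=\frac{rm}{n},\qquad \Lambda_m=\frac nr\,(\log D-r+1).
\]
Thus $D$ is the average degree. Let $\tau$ be the first $m$ for which $H_m$ has no isolated vertex.

\subsection{Background}

For graphs, Erd\H{o}s and R\'enyi \cite{ER} showed that $H_m$ has a perfect matching with high probability when $D-\log n\to\infty$. Bollob\'as and Thomason \cite{BT} showed that $H_\tau$ already has one. The same question for $r\ge3$ is known as Shamir's problem. Frieze and Janson \cite{FJ} treated $m\gg n^{3/2}$ by a second moment argument, and Johansson, Kahn and Vu \cite{JKV} found the order of the threshold. Kahn \cite{K1,K2} then found the sharp threshold and the hitting time. He also proved that with high probability
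\begin{equation}\label{eq:kahn}
 \log\Phi(H_m)=\Lambda_m+o(n),
\end{equation}
both for $D\ge(1+\eps)\log n$ and for $m=\tau$. Estimates of the same precision for Hamilton cycles in graphs are due to Glebov and Krivelevich \cite{GK}.

Limit laws were known at much higher densities. For $r=2$, Janson \cite{Ja} proved that $\Phi(H_m)$ is asymptotically normal when $m\gg n^{3/2}$ and $m$ is not too close to $N$. He proved that it is asymptotically log-normal when $m$ is of order $n^{3/2}$. For the binomial random graph $G(n,p)$ he obtained a log-normal law when $p$ is at least of order $n^{-1/2}$. These proofs compare $\Phi$ with its mean through variance estimates. For $m\ll n^{3/2}$ the typical value of $\Phi(H_m)$ is far below the mean, and that comparison is lost. As far as we know, no limit law has been obtained in this range for any $r$.

A similar obstacle occurs for independent sets in a percolated hypercube. There, Basu Roy Chowdhury, Ganguly and Winstein \cite{BGW} compare the random partition function with that of a model in which the vertices behave independently. The logarithm of the latter is a sum of functions of the degrees. They control the ratio of the two by an average-case argument, since a worst-case bound fails, and they find that it contributes nothing to the limit law. We carry this scheme over to perfect matchings. We use no theorem of \cite{BGW}, and the estimates are necessarily different, because perfect matchings have no ground state to expand around.

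\subsection{Results}

We write $\pto$ for convergence in probability and $\Rightarrow$ for convergence in distribution. The logarithms in the following statements are finite with probability tending to $1$. Put
\[
 \sigma^2=\frac{n}{2D^2}=\frac{n^3}{2r^2m^2}.
\]

\begin{theorem}\label{thm:main}
Fix $r\ge2$, and suppose that $D-\log n\to\infty$ and $D=o(\sqrt n)$. There are deterministic numbers $a_m$ and $\mu_m$, depending also on $n$ and $r$, such that
\begin{equation}\label{eq:approx}
 \frac1\sigma\Bigl(\log\Phi(H_m)-\sum_{v\in V}\log d(v)-a_m\Bigr)\pto0
\end{equation}
and
\begin{equation}\label{eq:clt}
 \frac{\log\Phi(H_m)-\mu_m}{\sigma}\Rightarrow\Nor .
\end{equation}
\end{theorem}

The first hypothesis is necessary for a perfect matching to exist with high probability. The second says that $\sigma\to\infty$. For $r=2$ the theorem therefore fills the entire gap below Janson's range. The centering $\mu_m$ is defined in Section~\ref{sec:soft}, and by \eqref{eq:clt} it may be replaced by a median of $\log\Phi(H_m)$.

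In the binomial model the number of edges becomes the main source of fluctuations.

\begin{corollary}\label{cor:binomial}
Let $H$ contain each $r$-subset of $V$ independently with probability $p$. Suppose that $D=p\binom{n-1}{r-1}$ satisfies the hypotheses of Theorem~\ref{thm:main}. Then
\[
 \frac{\log\Phi(H)-\mu_{\lfloor pN\rfloor}}{\sqrt{n/(rD)}}\Rightarrow\Nor .
\]
\end{corollary}

Our second theorem identifies the error term in \eqref{eq:kahn} at the hitting time.

\begin{theorem}\label{thm:hitting}
Fix $r\ge2$, and let $\zeta$ satisfy $\P(\zeta\le x)=\exp(-e^{-x})$. Then
\[
 \frac{r\log n}{n}\Bigl(\log\Phi(H_\tau)-\frac nr(\log\log n-r+1)\Bigr)\Rightarrow\zeta-\frac12 .
\]
\end{theorem}

The proofs do not assume the existence results quoted above, and they recover \eqref{eq:kahn} in our range of $m$ along the way. That estimate is Kahn's. Sections~\ref{sec:flat} and \ref{sec:cover} also owe their plan to \cite{JKV,K1,K2}. From those papers we take the deletion of random edges one at a time, the use of entropy to show that most edges lie in about equally many matchings, and the passage from edges to non-edges by sampling.

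\subsection{Future directions}

We do not have a closed form for $\mu_m$ that is accurate to $o(\sigma)$. Proposition~\ref{prop:mean} gives only the start of an expansion in $1/D$, and it would be interesting to continue it. Janson's results also cover Hamilton cycles. For these we expect \eqref{eq:approx} to hold with $2\log d(v)$ in place of $\log d(v)$, but we do not prove this.

\section{Idea and proof of main results}

Constants depend only on $r$ and on parameters declared to be fixed. Unless stated otherwise, $m$ lies in
\[
 \cM=\bigl\{m:\tfrac12\log n\le D\le n^{2/3}\bigr\},
\]
and estimates are uniform over $\cM$.

\subsection{A soft model}\label{sec:soft}

Deleting one edge can send $\log\Phi$ to $-\infty$. We therefore soften the constraint, as is common for random constraint satisfaction problems (see for instance \cite{BGT}). Call any $r$-set of vertices a \emph{block}, and call a block \emph{weak} if it is not an edge. Put $\theta=\exp(-\log^2n)$ and
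\[
 Z(G)=\sum_M\theta^{|M\setminus G|},
\]
where $M$ runs over all partitions of the vertex set of $G$ into blocks. The \emph{Gibbs measure} of $G$ gives each $M$ a probability proportional to its term.

For a set $U$ of vertices, $G-U$ is the $r$-graph induced on the remaining vertices. Deleted vertex sets always have size divisible by $r$. In particular, $G-e$ removes the \emph{vertices} of a block $e$, whereas $G\setminus\{e\}$ removes an edge. Define
\[
 w_G(U)=\frac{Z(G-U)}{Z(G)}.
\]
The Gibbs probability of a block $e$ is $w_G(e)$ if $e\in G$, and $\theta w_G(e)$ otherwise. Moreover
\begin{equation}\label{eq:edge}
 \frac{Z(G\cup\{e\})}{Z(G)}=1+(1-\theta)w_G(e)\quad(e\notin G),\qquad
 \frac{Z(G\setminus\{e\})}{Z(G)}=1-(1-\theta)w_G(e)\quad(e\in G).
\end{equation}
So $Z$ is increasing in the edge set, and one edge changes $\log Z$ by at most $\log^2n$.

Let $\mu_m=\E\log Z(H_m)$. We have $m\le n^{5/3}$, so Azuma's inequality for the edge exposure martingale gives
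\begin{equation}\label{eq:azuma}
 \P\bigl(|\log Z(H_m)-\mu_m|>n^{9/10}\bigr)\le n^{-\omega(1)}.
\end{equation}
The next two propositions estimate $\mu_m$ and show that the softening is harmless.

\begin{proposition}\label{prop:mean}
There is $\gamma>0$ such that, uniformly for $m\in\cM$,
\begin{align}
 \mu_m-\mu_{m-1}&=\frac1D+\frac{1+o(1)}{2D^2},\label{eq:increment}\\
 \mu_m&=\Lambda_m-(1+o(1))\frac{n}{2rD}+O(n^{1-\gamma}).\label{eq:mean}
\end{align}
\end{proposition}

\begin{proposition}\label{prop:hard}
If $m\in\cM$ and $D-\log n\to\infty$, then $\Phi(H_m)/Z(H_m)\pto1$. Also $\Phi(H_\tau)/Z(H_\tau)\pto1$.
\end{proposition}

\subsection{Main step: comparison with a product over vertices}

In the reference model each vertex chooses one of its edges, independently of the other vertices. Its partition function is $\prod_vd(v)$. Accordingly, put
\[
 g(x)=\log\max\{x,1\},\qquad \Psi(H)=\sum_{v\in V}g(d(v)).
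\]

\begin{proposition}\label{prop:decouple}
If $\log n\le D=o(\sqrt n)$, then $\Var\bigl(\log Z(H_m)-\Psi(H_m)\bigr)=o(\sigma^2)$.
\end{proposition}

Here is the idea. Adding an edge $S$ raises $\log Z$ by about $w_H(S)$, and one expects
\[
 w_H(S)\approx\frac{D^{r-1}}{\prod_{v\in S}d(v)}\approx\frac1D-\sum_{v\in S}\frac{d(v)-D}{D^2}.
\]
Up to a constant, this is also the change in $\Psi$. The approximation fails for the worst choices of $S$, such as those containing a vertex of very low degree. A variance bound, however, needs it only in mean square over a random $S$.

\subsection{Distributional limits}

The limit law comes from the reference model.

\begin{proposition}\label{prop:clt}
If $\log n\le D=o(\sqrt n)$, then $(\Psi(H_m)-\E\Psi(H_m))/\sigma\Rightarrow\Nor$.
\end{proposition}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:hard}, $\log\Phi(H_m)-\log Z(H_m)\pto0$. In particular, with high probability there is no isolated vertex, and then $\Psi(H_m)=\sum_v\log d(v)$. Proposition~\ref{prop:decouple} and Chebyshev's inequality give \eqref{eq:approx} with $a_m=\mu_m-\E\Psi(H_m)$. Proposition~\ref{prop:clt} then gives \eqref{eq:clt}.
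\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:binomial}]
Given $|H|=m$, the $r$-graph $H$ is distributed as $H_m$. The variable $(|H|-pN)/\sqrt{pN}$ is asymptotically standard normal. By Theorem~\ref{thm:main} and \eqref{eq:increment},
\[
 \log\Phi(H)-\mu_{\lfloor pN\rfloor}=(1+o(1))\frac{|H|-\lfloor pN\rfloor}{D}+O(\sigma)
\]
in probability. Finally, $\sqrt{pN}/D=\sqrt{n/(rD)}\gg\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hitting}]
The standard Poisson limit for the number of isolated vertices says that $\zeta_n=r\tau/n-\log n$ converges in distribution to $\zeta$. Apply \eqref{eq:azuma} to all $m\in\cM$ at once. Together with Proposition~\ref{prop:hard} and \eqref{eq:mean}, this shows that with high probability
\[
 \log\Phi(H_\tau)=\frac nr\Bigl(\log(\log n+\zeta_n)-r+1-\frac{1+o(1)}{2\log n}\Bigr).
\]
Expanding the logarithm finishes the proof.
\end{proof}

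\subsection{Organization of the article}

Section~\ref{sec:flat} estimates $w(T)$ for a typical set $T$. Section~\ref{sec:cover} deduces an upper bound for all sets without vertices of low degree, and proves Proposition~\ref{prop:mean}. Propositions~\ref{prop:hard}, \ref{prop:decouple} and \ref{prop:clt} are proved in Sections~\ref{sec:hard}, \ref{sec:decouple} and \ref{sec:clt}. Appendix~\ref{sec:entropy} contains an entropy bound.

\section{Deleting a typical set of vertices}\label{sec:flat}

\subsection{Preliminaries}

The degrees of $H_m$ are hypergeometric with mean $D$. They therefore satisfy the Chernoff bounds and the even central moment bounds of the corresponding binomial distribution \cite{Ho}. Call $v$ \emph{small} if $d(v)<D/100$, and let $\sm(H)$ be the number of small vertices. Then
\begin{equation}\label{eq:small}
 \E\,\sm(H_m)\le ne^{-0.9D}.
\end{equation}
The expected number of edges containing a given pair of vertices is $O(D/n)=O(n^{-1/3})$. Hence, with probability $1-n^{-\omega(1)}$,
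\begin{equation}\label{eq:codeg}
 \text{no pair of vertices lies in more than $\sqrt D$ edges of $H_m$.}
\end{equation}

Call an event \emph{negligible} if it has probability $O(D^{-10})$. Events of probability at most $n^{-8}$ or $D^{O(1)}\exp(-\Omega(D^{1/3}))$ are negligible. Since $\log n\le2D$, a negligible event contributes $O(D^{-6})$ to the first two moments of any variable bounded by $O(\log^2n)$.

We also have
\begin{equation}\label{eq:vertex}
 Z(G-U)\ge(\theta/n^r)^{|U|}Z(G).
\end{equation}
Indeed, there are at most $n^{r|U|}$ possibilities for the set of blocks of $M$ that meet $U$. So $Z(G)\le n^{r|U|}Z(G-U')$ for some $U'\supseteq U$ with $|U'|\le r|U|$. Partitioning $U'\setminus U$ arbitrarily gives $Z(G-U)\ge\theta^{|U|}Z(G-U')$.

Call $m\in\cM$ \emph{admissible} if
\[
 \mu_m\ge\Lambda_m-n/\sqrt{\log n}.
\]
We will see in Section~\ref{sec:cover} that every $m\in\cM$ is admissible. An $r$-graph $G$ on all but $O(1)$ vertices of $V$ is \emph{rich} if
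\[
 |G|=(1+o(1))m,\qquad \text{every pair lies in $o(D)$ edges},\qquad \log Z(G)\ge\Lambda_m-o(n).
\]
Each $o(\cdot)$ here stands for a fixed bound, which may be enlarged a bounded number of times.

A rich $r$-graph has maximum degree $o(m)$. By \eqref{eq:edge} and \eqref{eq:vertex}, it stays rich if we delete $O(1)$ vertices, add $O(1)$ edges or delete $O(D)$ edges. If $m$ is admissible, then \eqref{eq:azuma} and \eqref{eq:codeg} show that $H_m$ is rich with probability $1-n^{-\omega(1)}$.

\subsection{Unions of edges}

For a family $F$ of blocks, let $V(F)$ denote their union.

\begin{lemma}\label{lem:edges}
Fix $\ell\ge1$. Let $G$ be rich, and let $F$ be a uniformly random set of $\ell$ edges of $G$. With probability $1-o(1)$, uniformly in $G$, these edges are disjoint and
\[
 w_G(V(F))=(1+o(1))D^{-\ell}.
\]
\end{lemma}

\begin{proof}
Let $B\subseteq G$ and $|\eps|\le\frac12$. Give weight $1+\eps$ to the edges in $B$, weight $1$ to the other edges, and weight $\theta$ to the weak blocks. Call the resulting partition function $Z'$. The average weighted degree is $D(1+\eps|B|/m+o(1))$, and the blocks containing any pair have total weight $o(D)$. Lemma~\ref{lem:entropy} therefore gives
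\[
 \log Z'\le\Lambda_m+\eps|B|/D+o(n).
\]
Jensen's inequality for the Gibbs measure of $G$ gives
\[
 \log Z'\ge\log Z(G)+\log(1+\eps)\sum_{e\in B}w_G(e).
\]
Since $G$ is rich and $\sum_{e\in G}w_G(e)\le n/r$, we obtain
\[
 \eps\sum_{e\in B}\bigl(w_G(e)-1/D\bigr)\le O(\eps^2n)+o(n).
\]
Use both signs of $\eps$, and let $|\eps|\to0$ slowly. This gives $\sum_{e\in G}|w_G(e)-1/D|=o(n)$, which proves the case $\ell=1$.

For larger $\ell$, choose the edges $e_1,\dots,e_\ell$ in turn. The $r$-graph $G-e_1$ is rich and retains all but $o(m)$ edges of $G$. Since $w_G(V(F))=w_G(e_1)\,w_{G-e_1}(e_2\cup\dots\cup e_\ell)$, the claim follows by induction.
\end{proof}

\subsection{Arbitrary sets}

We now pass from edges to non-edges. Part (b) below gives only a one-sided bound, with a constant loss, but its failure probability is small enough for union bounds.

\begin{lemma}\label{lem:sets}
Let $m$ be admissible. Fix $\ell\ge1$, let $U\subseteq V$ be a deterministic set of bounded size, and put $G=H_m-U$.
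\begin{enumerate}
\item[(a)] If $T$ is a uniformly random $r\ell$-subset of $V\setminus U$, independent of $G$, then $D^\ell w_G(T)\pto1$.
\item[(b)] For fixed $\beta\in(0,1)$ and $A>0$ there is $c>0$ with the following property. With probability at least $1-n^{-A}$, all but a fraction $\beta$ of the $r\ell$-sets $T\subseteq V\setminus U$ satisfy $w_G(T)\ge cD^{-\ell}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given its number of edges, $G$ is uniformly distributed. We will also use the following fact. Let $F$ be a uniformly random set of $\ell$ non-edges of an $r$-graph on $V\setminus U$ with at most $m$ edges. Since $m=o(N)$, the law of $V(F)$ is within $o(1)$ in total variation of the uniform law on $r\ell$-sets.

(a) Let $F$ be a uniformly random set of $\ell$ non-edges of $G$, and put $G^+=G\cup F$. Given $G^+$, the set $F$ is a uniformly random set of $\ell$ of its edges. Also $G^+$ is rich with high probability. By Lemma~\ref{lem:edges}, with high probability
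\[
 Z(G-V(F))=Z(G^+-V(F))=(1+o(1))D^{-\ell}Z(G^+)
\]
and
\[
 1\ge\frac{Z(G)}{Z(G^+)}\ge1-\sum_{e\in F}w_{G^+}(e)=1-o(1).
\]
This proves (a).

(b) Put $K=32(A+1)/\beta$ and $k=\lceil KD\rceil$. We may ignore the event $|G|<m/2$, on which $G$ is not rich. Let $G_0=G$. For $1\le i\le k$, let $F_i$ be a uniformly random set of $\ell$ edges of $G_{i-1}$, and put $G_i=G_{i-1}\setminus F_i$.

Call step $i$ \emph{poor} if the edges of $F_i$ are not disjoint or $w_{G_{i-1}}(V(F_i))<\frac12D^{-\ell}$. Call $G_i$ \emph{good} if $w_{G_i}(T)\ge\frac12D^{-\ell}$ for all but a fraction $\beta$ of the $r\ell$-sets $T$. We count the poor steps in both directions of time.

\emph{Forward.} If $G$ is rich, then so is every $G_i$. By Lemma~\ref{lem:edges}, each step is then poor with probability $o(1)$, given the earlier steps. So the probability that $G$ is rich and at least $\beta k/4$ steps are poor is at most $2^k\,o(1)^{\beta k/4}=n^{-\omega(1)}$.

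\emph{Backward.} Given $G_i,\dots,G_k$, the set $F_i$ is a uniformly random set of $\ell$ non-edges of $G_i$. We have $Z(G_{i-1}-V(F_i))=Z(G_i-V(F_i))$ and $Z(G_{i-1})\ge Z(G_i)$. So if $G_i$ is not good, step $i$ is poor with conditional probability at least $\beta/2$. Apply the Chernoff bound, in reverse time, to the indicators of the events that $G_i$ is good or step $i$ is poor. It shows that the probability that no $G_i$ is good and fewer than $\beta k/4$ steps are poor is at most $e^{-\beta k/16}\le n^{-A-1}$.

Together these bounds give
\begin{equation}\label{eq:nogood}
 \P(G\text{ is rich and none of }G_1,\dots,G_k\text{ is good})\le2n^{-A-1}.
\end{equation}

Now fix a rich $G$. A given partition $M$ avoids all $k\ell$ deleted edges with probability at least
\[
 \Bigl(1-\frac{n/r}{|G|-k\ell}\Bigr)^{k\ell}\ge e^{-2K\ell}.
\]
Write this last constant as $2c_1$. Then $\E[Z(G_k)\mid G]\ge2c_1Z(G)$. Since $Z(G_k)\le Z(G)$, the event $Z(G_k)\ge c_1Z(G)$ has conditional probability at least $c_1$. If this event occurs and some $G_i$ is good, then all but a fraction $\beta$ of the sets $T$ satisfy
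\[
 Z(G-T)\ge Z(G_i-T)\ge\tfrac12D^{-\ell}Z(G_i)\ge\tfrac12c_1D^{-\ell}Z(G).
\]
Hence, if $G$ is rich and violates (b) with $c=c_1/2$, then with conditional probability at least $c_1$ no $G_i$ is good. By \eqref{eq:nogood}, the probability that $G$ violates (b) is at most $2n^{-A-1}/c_1+n^{-\omega(1)}\le n^{-A}$.
\end{proof}

\section{Restoring vertices}\label{sec:cover}

\subsection{The covering property}

A deleted vertex can be put back by covering it with one of its edges. These edges are independent of the remaining $r$-graph, so Lemma~\ref{lem:sets} applies to their other vertices.

\begin{proposition}\label{prop:cover}
There is $c_0\in(0,\frac12)$ such that, for admissible $m$, the $r$-graph $H=H_m$ has the following \emph{covering property} with probability at least $1-n^{-8}$. Whenever $W\subseteq U\subseteq V$, $|U|\le r^3$, and $W$ contains no small vertex,
\begin{equation}\label{eq:cover}
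 Z\bigl(H-(U\setminus W)\bigr)\ge c_0D^{|W|/r}Z(H-U).
\end{equation}
Here $|U|$ and $|W|$ are multiples of $r$.
\end{proposition}

\begin{proof}
Fix $U$ and a nonempty $W$. Put $G=H-U$, $\ell=(r-1)|W|/r$ and $q=\lceil D/200\rceil$. For $v\in U$ define
\begin{equation}\label{eq:link}
 L_v=\{T\subseteq V\setminus U: T\cup\{v\}\in H\}.
\end{equation}
Given $G$ and the sizes $|L_v|$, the families $L_v$ are independent and uniformly distributed. If \eqref{eq:codeg} holds and $v$ is not small, then $|L_v|\ge q$.

Let $A=r^3+9$, and choose $\beta>0$ so small that $(12\beta)^{q/2}\le n^{-A}$. This is possible because $q\ge(\log n)/400$. Take $c$ from Lemma~\ref{lem:sets}(b). Condition on a $G$ satisfying the conclusion of that lemma, and on sizes $|L_v|\ge q$ for $v\in W$. Call a tuple $(T_v)_{v\in W}$ of $(r-1)$-subsets of $V\setminus U$ \emph{bad} if its members are not disjoint or $w_G(\bigcup_vT_v)<cD^{-\ell}$. At most a fraction $2\beta$ of all tuples are bad.

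List each $L_v$ in random order. For $i\le q$, form the tuple of $i$th entries. Given the previous tuples, it is uniform on a $1-o(1)$ fraction of all tuples, so it is bad with probability at most $3\beta$. The probability that at least half of these $q$ tuples are bad is therefore at most $2^q(3\beta)^{q/2}\le n^{-A}$.

On the other hand, suppose that more than three quarters of $\prod_{v\in W}L_v$ is bad. By Markov's inequality, the random orders then produce at least $q/2$ bad tuples with probability at least $\frac12$. So this situation has probability at most $2n^{-A}$. Outside it, covering each $v\in W$ by the edge $T_v\cup\{v\}$ gives
\[
 Z\bigl(H-(U\setminus W)\bigr)\ge\tfrac14q^{|W|}\,cD^{-\ell}Z(G).
\]
This is \eqref{eq:cover} for a suitable $c_0$. A union bound over the $O(n^{r^3})$ pairs $(U,W)$ finishes the proof.
\end{proof}

We record one consequence. Suppose that $H$ has the covering property, and let $S'$ be a block or the empty set. Under the Gibbs measure of $H-S'$, a weak block with no small vertex has probability at most $\theta/(c_0D)\le\theta$. Each small vertex lies in at most one block. Hence
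\begin{equation}\label{eq:weak}
 \text{the Gibbs mean of the number of weak blocks in $H-S'$ is at most }\sm(H)+\theta N.
\end{equation}

\subsection{The mean}

\begin{proof}[Proof of Proposition~\ref{prop:mean}]
We first prove \eqref{eq:increment} for admissible $m$. Let $e$ be a uniformly random edge of $H=H_m$. By \eqref{eq:edge},
\[
 \mu_m-\mu_{m-1}=\E\bigl[-\log\bigl(1-(1-\theta)w_H(e)\bigr)\bigr],
\]
and the variable inside the expectation lies in $[0,\log^2n]$. By \eqref{eq:small}, the event that $e$ contains a small vertex is negligible. So Proposition~\ref{prop:cover} shows that $w_H(e)\le1/(c_0D)$ outside a negligible event. By Lemma~\ref{lem:edges}, $Dw_H(e)\pto1$. Taylor expansion and bounded convergence now give
\[
 \mu_m-\mu_{m-1}=\E w_H(e)+\frac{1+o(1)}{2D^2}.
\]
The sum $\sum_{e\in H}w_H(e)$ equals $n/r$ minus the Gibbs mean of the number of weak blocks. Hence \eqref{eq:small} and \eqref{eq:weak} give $\E w_H(e)=1/D+O(D^{-10})$, and \eqref{eq:increment} follows.

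Next let $m_0=\max\cM$ and $p=m_0/N$. Let $\Phi_0=n!/((n/r)!\,r!^{n/r})$ be the number of partitions of $V$ into blocks. Stirling's formula gives $\log(\Phi_0p^{n/r})=\Lambda_{m_0}+O(1)$. Since $\E Z(H_{m_0})\le\Phi_0(p+\theta)^{n/r}$, we have $\mu_{m_0}\le\Lambda_{m_0}+O(1)$.

For a lower bound put $\eps=n^{-1/(3r+6)}$. With high probability, every set $W$ of at least $\eps n$ vertices spans at least $(1-\eps)p\binom{|W|}r$ edges of $H_{m_0}$. Indeed, by the Chernoff bound each $W$ fails with probability $\exp(-\Omega(n^{4/3}))$. Choose disjoint edges one at a time while at least $\eps n$ vertices remain, and then choose arbitrary blocks. Each partition arises in at most $(n/r)!$ orders, so
\[
 Z(H_{m_0})\ge\Phi_0\bigl((1-\eps)p\bigr)^{n/r}\theta^{\eps n}.
\]
With \eqref{eq:azuma}, this gives $\mu_{m_0}=\Lambda_{m_0}+O(n^{1-\gamma})$ for $\gamma=1/(3r+7)$. In particular $m_0$ is admissible.

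Finally, let $m\in\cM$ and suppose that $m+1,\dots,m_0$ are admissible. Summing \eqref{eq:increment} gives
\[
 \mu_m=\mu_{m_0}-\sum_{t=m+1}^{m_0}\Bigl(\frac{n}{rt}+(1+o(1))\frac{n^2}{2r^2t^2}\Bigr)
 =\Lambda_m-(1+o(1))\frac n{2rD}+O(n^{1-\gamma}).
\]
The errors are uniform and $n/D\le2n/\log n$, so $m$ is admissible too. By downward induction, every $m\in\cM$ is admissible.
\end{proof}

\section{Removing the weak blocks}\label{sec:hard}

Say that the small vertices are \emph{separated} if no two of them lie in a common edge or in two intersecting edges.

\begin{lemma}\label{lem:repair}
Suppose that $H$ has the covering property and no isolated vertex, and that its small vertices are separated. Then $w_H(S)\le n^{r^3}/c_0$ for every block $S$.
\end{lemma}

\begin{proof}
For each small $v\in S$, choose an edge $e_v$ containing $v$. These edges are disjoint. Let $X$ be their union. Classify the partitions of $V\setminus S$ by the set $F$ of blocks that meet $X\setminus S$. There are at most $n^{r^3}$ classes. Choose the class of largest weight, and put $U=S\cup V(F)$ and $j=|F\setminus H|$. Then $X\subseteq U$, $|U|\le r^3$, and
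\begin{equation}\label{eq:class}
 Z(H-S)\le n^{r^3}\theta^jZ(H-U).
\end{equation}

A small vertex of $U\setminus X$ is not in $S$, so it lies in a block of $F$. That block meets some $e_v$, so by separation it is weak. Hence $U\setminus X$ contains at most $jr$ small vertices. We can therefore write $U\setminus X=R\sqcup W$, where $R$ is a disjoint union of at most $j$ blocks and $W$ has no small vertex. Cover $X$ by the edges $e_v$ and $R$ by these blocks. Then \eqref{eq:cover} gives
\[
 Z(H)\ge\theta^jZ\bigl(H-(U\setminus W)\bigr)\ge c_0\theta^jZ(H-U).
\]
Comparing this with \eqref{eq:class} proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hard}]
Under the hypotheses of Lemma~\ref{lem:repair}, the Gibbs probability of using a weak block satisfies
\[
 1-\frac{\Phi(H)}{Z(H)}\le\sum_{S\notin H}\theta w_H(S)\le\theta n^{r^3+r}/c_0=o(1).
\]
It remains to check those hypotheses. With high probability the covering property holds for all $m\in\cM$ at once. There is no isolated vertex at time $\tau$. With high probability there is none at time $m$ if $D-\log n\to\infty$, since their expected number is at most $ne^{-D}$. If $D\ge2\log n$, then by \eqref{eq:small} there are no small vertices with high probability.

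Now let $[m_-,m_+]$ be the set of times with $0.9\log n\le D\le2\log n$. It contains $\tau$ with high probability. Suppose that separation fails at some time in this interval. Then there are two vertices, joined by one edge or two intersecting edges of $H_{m_+}$, that together meet at most $\frac1{25}\log n$ edges of $H_{m_-}$. The expected number of such joining configurations in $H_{m_+}$ is $O(n\log^2n)$. Condition on the arrival times of the edges of one of them. The number of other edges of $H_{m_-}$ meeting the two vertices is then hypergeometric with mean $(1.8-o(1))\log n$. By the Chernoff bound, it is at most $\frac1{25}\log n$ with probability at most $n^{-3/2}$. So with high probability separation holds throughout the interval.
\end{proof}

\section{Decoupling the degrees}\label{sec:decouple}

We now prove Proposition~\ref{prop:decouple}. It is convenient to prove it with $m+1$ in place of $m$. Throughout this section $H=H_m$ and $D=o(\sqrt n)$, and $S,S'$ are uniformly random blocks, independent of each other and of $H$.

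\subsection{Reduction to two random blocks}

Consider the Markov chain on $k$-subsets of an $N$-set that exchanges a uniformly random member with a uniformly random non-member. Its spectral gap is $N/(k(N-k))\ge1/k$ \cite{DS}. So, for any function $f$,
\begin{equation}\label{eq:poincare}
 \Var f(H_{m+1})\le\frac{m+1}2\,\E\Bigl[\bigl(f(H\cup\{S\})-f(H\cup\{S'\})\bigr)^2\Bigm| S\ne S',\ S,S'\notin H\Bigr].
\end{equation}
The conditioning event has probability $1-o(1)$. Take $f=\log Z-\Psi$. For $S\notin H$, the increment $f(H\cup\{S\})-f(H)$ equals
\[
 \partial_S=\log\bigl(1+(1-\theta)w_H(S)\bigr)-\sum_{v\in S}\bigl(g(d(v)+1)-g(d(v))\bigr).
\]
We use this formula to define $\partial_S$ for every block. It is always $O(\log^2n)$. Since $m/D^3$ is of order $\sigma^2$, it suffices to prove
\begin{equation}\label{eq:goal}
 \E(\partial_S-\partial_{S'})^2=o(D^{-3}).
\end{equation}

\subsection{Discarding atypical blocks}

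Let $U=S\cup S'$, and consider the following events.
\begin{enumerate}
\item[$\cE_1$:] $H$ has the covering property, $|d(v)-D|\le D^{2/3}$ for all $v\in U$, and no edge meeting $U$ contains a small vertex.
\item[$\cE_2$:] $S\cap S'=\emptyset$, and no edge contains two vertices of $U$.
\item[$\cE_3$:] Under the Gibbs measure of $H-S'$, the probability that a weak block meets $S$ is at most $1/D$. The same holds with $S$ and $S'$ exchanged.
\end{enumerate}

At most $rD\,\sm(H)$ vertices share an edge with a small vertex. So the complement of $\cE_1$ is negligible, by Proposition~\ref{prop:cover}, \eqref{eq:small} and the Chernoff bound. It contributes $O(D^{-6})$ to \eqref{eq:goal}.

On $\cE_1$, the covering property gives $w_H(S),w_H(S')=O(1/D)$, and hence $\partial_S-\partial_{S'}=O(1/D)$. We may therefore discard any further event of probability $o(1/D)$. The complement of $\cE_2$ has probability $O(D/n)=o(1/D)$.

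For $\cE_3$, fix $S'$ and an $H$ with the covering property, and average over blocks $S$ disjoint from $S'$. By \eqref{eq:weak}, the first Gibbs probability in the definition of $\cE_3$ has average $O((\sm(H)+\theta N)/n)$. By Markov's inequality, \eqref{eq:small} and symmetry, $(\cE_1\cap\cE_2)\setminus\cE_3$ is negligible.

It remains to prove \eqref{eq:goal} on $\cE=\cE_1\cap\cE_2\cap\cE_3$.

\subsection{The average-case argument}

Suppose that $S\cap S'=\emptyset$. Put $G=H-U$, and define $L_v$ for $v\in U$ by \eqref{eq:link}. For $(r-1)$-subsets $T_1,\dots,T_r$ of $V\setminus U$, let
\[
 h(T_1,\dots,T_r)=\min\bigl\{1/c_0,\ D^{r-1}w_G(T_1\cup\dots\cup T_r)\bigr\}
\]
if these sets are disjoint, and let $h=0$ otherwise. Let $\bar h$ and $\rho^2$ be the mean and variance of $h$ over all tuples. They depend only on $G$. Put $\kappa=D^2w_H(U)$. Since $h$ is bounded, Lemma~\ref{lem:sets}(a) gives
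\begin{equation}\label{eq:limits}
 \bar h\pto1,\qquad\E\rho^2\to0,\qquad\kappa\pto1.
\end{equation}
On $\cE$ we also have $\kappa\le1/c_0$.

Let $A_S$ be the average of $h$ over $\prod_{v\in S}L_v$, and define $A_{S'}$ in the same way. We claim that
\begin{equation}\label{eq:sampling}
 \E\bigl[(A_S-\bar h)^2\mathbf 1_{\cE}\bigr]\le\frac2D\,\E\rho^2=o(1/D).
\end{equation}
Condition on $S$, $S'$, $G$ and the sizes $|L_v|$. The $L_v$ are then independent uniform samples without replacement. Take the orthogonal (Hoeffding) decomposition $h-\bar h=\sum_Ih_I$ over nonempty sets $I\subseteq S$ of coordinates. The averages of the different $h_I$ over $\prod_{v\in S}L_v$ are orthogonal. The average of $h_I$ has second moment at most $\|h_I\|_2^2\prod_{v\in I}|L_v|^{-1}$. So the conditional second moment of $A_S-\bar h$ is at most $\rho^2/\min_v|L_v|$. On $\cE$ we have $|L_v|=d(v)\ge D/2$, which proves \eqref{eq:sampling}.

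Now work on $\cE$. The members of the families $L_v$ contain no small vertex. By the covering property, the truncation in the definition of $h$ therefore has no effect on $\prod_{v\in S}L_v$. By $\cE_2$, the partitions of $V\setminus S'$ that cover all of $S$ by edges have total weight
\[
 D^{1-r}Z(G)\,A_S\prod_{v\in S}d(v).
\]
By $\cE_3$, this equals $(1+O(1/D))Z(H-S')$. Put $\xi_S=\sum_{v\in S}(d(v)-D)/D$. Then $\xi_S=O(D^{-1/3})$ and $\prod_{v\in S}(d(v)/D)=1+\xi_S+O(D^{-2/3})$. Consequently
\begin{equation}\label{eq:cavity}
 Dw_H(S')=\kappa A_S(1+\xi_S)+O(D^{-2/3}),\qquad
 Dw_H(S)=\kappa A_{S'}(1+\xi_{S'})+O(D^{-2/3}).
\end{equation}
The same factor $\kappa$ appears in both formulas, and $A_S$ and $A_{S'}$ have the same conditional mean. This is why \eqref{eq:limits} needs no rate of convergence.

We also have $\log(1+(1-\theta)w_H(S))=w_H(S)+O(D^{-2})$ and
\[
 D\sum_{v\in S}\bigl(g(d(v)+1)-g(d(v))\bigr)=r-\xi_S+O(D^{-2/3}),
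\]
and similarly for $S'$. Combining these with \eqref{eq:cavity} gives
\[
 D(\partial_S-\partial_{S'})=(\kappa\bar h-1)(\xi_{S'}-\xi_S)+O\bigl(|A_S-\bar h|+|A_{S'}-\bar h|+D^{-2/3}\bigr).
\]
By \eqref{eq:sampling}, the error term has second moment $o(1/D)$ on $\cE$. For the first term, we have $\E\xi_S^4=O(D^{-2})$. Also $\E[(\kappa\bar h-1)^4\mathbf 1_{\cE}]\to0$, by \eqref{eq:limits} and bounded convergence. By the Cauchy--Schwarz inequality, this term too has second moment $o(1/D)$ on $\cE$. This proves \eqref{eq:goal}, and with it Proposition~\ref{prop:decouple}. \qed

\section{Distributional limits}\label{sec:clt}

\begin{proof}[Proof of Proposition~\ref{prop:clt}]
Let $d_t(v)$ be the degree of $v$ in $H_t$, and put
\[
 D_t=\frac{rt}n,\qquad Q_t=\sum_v(d_t(v)-D_t)^2.
\]
For $t\le m$ we have $\E Q_t\le nD$ and $\E(d_t(v)-D_t)^4=O(D^2)$.

We first replace $\Psi$ by a multiple of $Q_m$. For $x\ge D/2$,
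\[
 g(x+1)-g(x)+\frac{(x+1-D)^2-(x-D)^2}{2D^2}=\frac1D+O\Bigl(\frac{(x-D)^2+D}{D^3}\Bigr).
\]
For $0\le x<D/2$ the left side is $O(1)$. At $x=d_{m-1}(v)$, its difference from $1/D$ therefore has second moment $O(D^{-4})$. Apply \eqref{eq:poincare} with $m-1$ in place of $m$. The constant $1/D$ cancels, and we obtain
\begin{equation}\label{eq:quadratic}
 \Var\Bigl(\Psi(H_m)+\frac{Q_m}{2D^2}\Bigr)=O(m/D^4)=o(\sigma^2).
\end{equation}

For a block $e$, let $Y_t(e)=\sum_{v\in e}(d_t(v)-D_t)$. Let $Y_t$ be its value at the edge added at time $t+1$. Then
\[
 Q_{t+1}-Q_t=2Y_t+r-r^2/n.
\]
Direct summation gives
\[
 \sum_eY_t(e)=0,\qquad\sum_{e\in H_t}Y_t(e)=Q_t,\qquad\sum_eY_t(e)^2=\binom{n-2}{r-1}Q_t.
\]
Hence $\E[Y_t\mid H_t]=-Q_t/(N-t)$. The sum of these conditional means over $t<m$ has $L^1$ norm $O(mnD/N)=O(D^2)=o(\sqrt nD)$.

We have $\E Y_t^4=O(D^2)$. So the martingale with increments $2(Y_t-\E[Y_t\mid H_t])$ has $L^2$ norm $O(\sqrt nD)$ up to time $m$. It follows that $\E|Q_t-rt|=o(nD)$, uniformly for $t\le m$. Moreover,
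\[
 \E\sum_{e\in H_t}Y_t(e)^2\le r\,\E\sum_vd_t(v)(d_t(v)-D_t)^2=O(nD^2),\qquad \E Q_t^2=O(n^2D^2).
\]
Therefore $\Var(Y_t\mid H_t)=r^2t/n+o(D)$ in $L^1$. The conditional variances of the martingale increments thus sum to $(1+o(1))\,2nD^2$ in probability. Their fourth moments sum to $O(mD^2)=o(n^2D^4)$.

The martingale central limit theorem \cite[Corollary 3.1]{HH} now gives
\[
 \frac{Q_m-\E Q_m}{\sqrt{2n}\,D}\Rightarrow\Nor .
\]
Since $\sqrt{2n}\,D/(2D^2)=\sigma$, the proposition follows from \eqref{eq:quadratic}.
\end{proof}

\appendix

\section{An entropy bound}\label{sec:entropy}

The following weighted bound uses Radhakrishnan's random order proof of Br\'egman's theorem \cite{Ra}. Closely related inequalities appear in \cite{CK,Lu,K1}.

\begin{lemma}\label{lem:entropy}
Give positive weights $a_e$ to the $r$-subsets of a set of size $\nu$, where $r$ divides $\nu$. Let $Z_a=\sum_M\prod_{e\in M}a_e$, where $M$ runs over partitions into $r$-sets, and let $\bar a=\frac r\nu\sum_ea_e$. Suppose that the $r$-sets containing any given pair have total weight at most $b$. Then
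\[
 \log Z_a\le\frac\nu r\int_0^1\log\bigl(\bar a\,y^{r-1}+r^2b\bigr)\,dy.
\]
In particular, if $b=o(\bar a)$, then $\log Z_a\le\frac\nu r(\log\bar a-r+1+o(1))$.
\end{lemma}

\begin{proof}
Let $\pi(M)=\prod_{e\in M}a_e/Z_a$. Give the vertices independent uniform labels $x_v\in[0,1]$. Call $v$ a \emph{leader} of $M$ if it has the largest label in its block.

Build a random partition as follows. Take the uncovered vertex with the largest label. Among the blocks of uncovered vertices that contain it, choose one with probability proportional to its weight, and repeat. Given the labels, this produces $M$ with probability
\[
 \prod_{e\in M}a_e\Big/\prod_{v\text{ leader}}A_v,
\]
where $A_v$ is the total weight of the blocks available at the turn of $v$. The relative entropy of $\pi$ with respect to this law is nonnegative, so
\[
 \log Z_a\le\E_{M\sim\pi}\sum_{v\text{ leader}}\log A_v.
\]

We average this over the labels. Fix $M$, and call a block \emph{generic} if it meets $r$ different blocks of $M$. Let $a(v)$ be the total weight of the blocks containing $v$, and let $b(v)$ be the total weight of the non-generic ones. A non-generic block contains a pair from some block of $M$. So the average of $b(v)$ over $v$ is at most $\binom r2b\le r^2b$. The average of $a(v)$ is $\bar a$.

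Given $x_v=x$, the vertex $v$ is a leader with probability $x^{r-1}$. Given also that it is a leader, a generic block containing $v$ is available with probability $x^{r(r-1)}$. By Jensen's inequality,
\[
 \log Z_a\le\E_{M\sim\pi}\sum_v\int_0^1x^{r-1}\log\bigl(x^{r(r-1)}a(v)+b(v)\bigr)\,dx.
\]
Apply Jensen's inequality to the sum over $v$, and substitute $y=x^r$. This proves the first claim. The second follows from $\int_0^1\log(y^{r-1})\,dy=-(r-1)$ and monotone convergence.
\end{proof}

\end{document}
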